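\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\fv}[1]{v^{(#1)}}
\newcommand{\Adv}{\textnormal{\texttt{Adversary}}}
\newcommand{\Alg}{\textnormal{\texttt{Algorithm}}}

\title{A Short Proof of Robustness Against Low--Memory Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Eliezer, Onak, and Silwal showed that any order--invariant streaming algorithm for estimating a function with values in $\{0\}\cup[1,\alpha]$ can be made robust against randomized adaptive adversaries with $k$ bits of memory. On streams of length $m$, the space grows by a factor of $O(2^k\eps^{-1}\log\alpha\log m+\log(1/\delta))$. Their proof introduces a second adversarial model, counts the inputs that can arise in it, and simulates the original adversary there.

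We prove the same theorem directly. In the analysis only, we add to the frequency vector one random vector $Z$, made of a geometric number of samples from each distribution that the adversary can use. Since the geometric distribution is memoryless, $Z$ absorbs the adaptive updates one by one, at a total cost of a factor of $2$ in probability. The theorem follows because $Z$ is zero sufficiently often.
\end{abstract}

\section{Introduction}

A streaming algorithm is adversarially robust if it stays accurate when its input is chosen in response to its earlier outputs (see, e.g., \cite{BJWY22,HKMMS22} and the monograph \cite{WZ26}). Linear sketches, the standard tool for streams with deletions, can be broken by such inputs \cite{HW13}. Ben-Eliezer, Onak, and Silwal \cite{BOS26} asked what happens if the adversary, like the algorithm, is short of memory. Their main theorem says that a simple defense then works for every order--invariant algorithm, and so for every linear sketch: run independent copies and report a rounded median.

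For frequency moments, much more is now known. Gribelyuk, Lin, Woodruff, Yu, and Zhou obtained polylogarithmic space against unrestricted adversaries, first for $F_2$ \cite{GLWYZ26a} and then for $F_p$ with $p\in[0,2]$ \cite{GLWYZ26b}. Those algorithms use the geometry of the function being estimated. The theorem of \cite{BOS26} applies to an arbitrary function, and as far as we know the original proof is the only one in the literature. That proof passes through an auxiliary game, in which the adversary interleaves several streams written down in advance. This suggests the following question.
\begin{quote}
\centering
\emph{Can one bound the failure probability directly, in the game that is actually played?}
\end{quote}
We show that one can, with a one--step inequality that is applied once per round.

\subsection{The Model}

The adversary sends $m$ insertions and deletions, and after each of them the algorithm must estimate a function $f$ of the current frequency vector. The adversary has unlimited computation and fresh random bits. However, all that it carries into a round is the latest estimate and $k$ bits of persistent memory. We call this pair its \emph{view}. Section~\ref{sec:model} has the formal definition.

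\subsection{Our Results}

\paragraph{Robustness against randomized adversaries.}
We give a self-contained proof of the main theorem of \cite{BOS26} (Theorem~6.4 in the arXiv version), with the same hypotheses and the same bound.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Let $f$ take values in $\{0\}\cup[1,\alpha]$. Given an order--invariant algorithm for estimating $f$ on fixed streams, $O(2^k\eps^{-1}\log\alpha\log m+\log(1/\delta))$ copies of it, run with accuracy $\eps/3$, suffice to track $f$ within a factor of $1+\eps$ against any adversary with $k$ bits of memory, with probability $1-\delta$.
\end{theorem}

Here is the idea. The algorithm's seed determines a set $B$ of frequency vectors on which it errs, and any fixed vector lies in $B$ with some tiny probability $\beta$. The difficulty is that the frequency vector $\fv{j}$ in round $j$ depends on $B$. Rounding leaves the adversary with a small number $\tau$ of views, and each view determines the distribution of the next update. Let $Z$ be the sum of a geometric number of samples, with mean about $2m$, from each of these distributions. One more sample is barely noticeable next to $Z$, whichever distribution it comes from. We can therefore remove the adversary's updates one at a time, and we get
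\[
\Pr[Z=0]\cdot\Pr[\fv{j}\in B]\;\le\;\Pr[\fv{j}+Z\in B]\;\le\;2\Pr[Z\in B]\;\le\;2\beta .
\]
Since $\Pr[Z=0]\ge(2m)^{-\tau}$, it is enough to push $\beta$ a little below $(2m)^{-\tau}$.

\paragraph{Comparison with the earlier proof.}
The algorithm, and the observation that rounding leaves few views, are due to \cite{BOS26}. Our contribution is the treatment of adaptivity. In \cite{BOS26}, this takes three steps. One defines the $\tau$--Stream Adversary Model. One proves robustness in it by a union bound over all choices of prefixes of the $\tau$ streams, in the spirit of computation paths \cite{BJWY22}. Finally, one simulates the bounded--memory adversary in that model by sampling its responses to every view in advance. (Peres, Popov, and Sousi \cite[Proposition~1.4]{PPS12} use the same device for self-interacting random walks.) Lemma~\ref{lem:noise} replaces all three steps. It needs no second model and no simulation, it does not enumerate possible inputs, and its only union bound over the game is over the $m$ rounds.

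\paragraph{Related ideas.}
The fact that geometric or exponential noise hides a unit shift is well known. It underlies the follow-the-perturbed-leader analysis of Kalai and Vempala \cite{KV05} and the geometric mechanism in differential privacy \cite{GRS09}. Perturbations made of a random number of artificial samples are used in online learning by Haghtalab, Han, Shetty, and Yang \cite{HHSY22}. For a single view, our inequality~\eqref{eq:absorb} is the basic property of the resolvent of a Markov chain \cite{MT93}. We borrow the idea from these sources, but use none of their results. Our algorithm never samples the noise, so it need not know the adversary's distributions.

\section{Preliminaries}\label{sec:prelims}

We follow the setting of \cite{BOS26}. Fix $\alpha\ge2$, a function $f:\Z^n\to\{0\}\cup[1,\alpha]$, and a stream length $m\ge2$. (For $m=1$ there is no adaptivity.)

\begin{definition}[Estimation]
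A number $y$ is an \emph{$\eps$--correct} estimate for $v\in\Z^n$ if $f(v)\le y<(1+\eps)f(v)$, or if $y=f(v)=0$. The \emph{$(f,\eps)$--estimation problem} asks for such a number.
\end{definition}

\begin{definition}[Streams]
An \emph{update} is a vector $\pm e_i\in\Z^n$, where $e_i$ is a standard basis vector. The \emph{frequency vector} after updates $u_1,\ldots,u_j$ is $\fv{j}=u_1+\cdots+u_j$, with $\fv{0}=0$. We write $V$ for the set of frequency vectors of streams with at most $m$ updates.
\end{definition}

\begin{definition}[Order invariance]
A streaming algorithm with random seed $\rho$ is \emph{order invariant} if, on streams with at most $m$ updates, its memory depends only on $\rho$ and the current frequency vector $v$. The same is then true of its estimate. It solves the $(f,\eps)$--estimation problem \emph{obliviously with error $\beta$} if, for every fixed $v\in V$, its estimate is $\eps$--correct with probability at least $1-\beta$ over $\rho$.
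\end{definition}

\section{The Bounded--Memory Adversary Model}\label{sec:model}

\begin{definition}[\cite{BOS26}]\label{def:model}
Two players, $\Adv$ and $\Alg$, interact for $m$ rounds. $\Adv$ has a persistent memory of at most $k$ bits and an estimate memory, both blank at the start. Their joint content is its \emph{view}. Round $j$ has two steps.
\begin{enumerate}
\item From its view and fresh random bits, $\Adv$ computes an update $u_j$ and the new content of its persistent memory. It may use unlimited working space, which is then erased together with the random bits.
\item $\Alg$ processes $u_j$ and outputs an estimate $y_j$, which overwrites the estimate memory.
\end{enumerate}
$\Alg$ \emph{fails} if some $y_j$ is not $\eps$--correct for $\fv{j}$.
\end{definition}

We use just one consequence of this definition. For each view $s$ there is a distribution $P_s$ on updates, determined by the strategy of $\Adv$ alone, with the following property: given the seed of $\Alg$ and the entire past, an update made from view $s$ has distribution $P_s$.

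\section{Randomized Adversaries}\label{sec:main}

\subsection{Absorbing the Updates in Noise}

We first show that an order--invariant algorithm with few outputs and very small error is already robust.

\begin{lemma}\label{lem:noise}
Suppose that $\Alg$ is order invariant, has at most $\ell$ possible outputs, and solves the $(f,\eps)$--estimation problem obliviously with error $\beta$. Let $\tau=2^{k+1}\ell$. Against any adversary with $k$ bits of persistent memory, $\Alg$ fails with probability at most $(2m)^{\tau+1}\beta$.
\end{lemma}

\begin{proof}
Let $B\subseteq V$ be the set of vectors on which the estimate of $\Alg$ is not $\eps$--correct. By order invariance, $B$ is determined by the seed, and $\Alg$ errs in round $j$ exactly when $\fv{j}\in B$. Every fixed $v\in\Z^n$ lies in $B$ with probability at most $\beta$. There are fewer than $2^{k+1}$ strings of at most $k$ bits, so there are at most $\tau$ views, including the initial one.

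Let $p=1/(2m)$. For each view $s$, toss a coin that shows heads with probability $p$ until the first head appears, and draw one sample from $P_s$ for each tail. Let $Z$ be the sum of all the samples, over all views. These tosses and samples are independent of each other and of the game. If every coin starts with a head then $Z=0$, so $\Pr[Z=0]\ge p^\tau$.

With probability $1-p$, the coin of view $s$ starts with a tail. In that case we draw one sample from $P_s$ and then begin afresh. So, conditioned on this event, $Z$ is distributed as $u+Z$, where $u\sim P_s$ is independent of $Z$. Hence, for every view $s$ and every set $C\subseteq\Z^n$,
\begin{equation}\label{eq:absorb}
(1-p)\Pr_{u\sim P_s,\,Z}[u+Z\in C]\;\le\;\Pr[Z\in C].
\end{equation}

Now let $q_j=\Pr[\fv{j}+Z\in B]$. Since $Z$ is independent of $B$, we have $q_0\le\beta$. For $j\ge1$, condition on the seed and on the first $j-1$ rounds. This fixes $B$, $\fv{j-1}$, and the current view $s$. The update $u_j\sim P_s$ and the vector $Z$ remain independent, and the distribution of $Z$ is unchanged. Applying~\eqref{eq:absorb} with $C=B-\fv{j-1}$ and averaging gives $(1-p)q_j\le q_{j-1}$. As $(1-p)^m\ge1-pm=1/2$, it follows that $q_j\le2\beta$ for all $j\le m$.

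Finally, $Z$ is independent of the game, so
\[
p^\tau\Pr[\fv{j}\in B]\;\le\;\Pr[Z=0\text{ and }\fv{j}\in B]\;\le\;q_j\;\le\;2\beta .
\]
Summing over the $m$ rounds bounds the failure probability by $2m\beta p^{-\tau}=(2m)^{\tau+1}\beta$.
\end{proof}

\subsection{The Robust Algorithm}

It remains to make $\ell$ and $\beta$ small, which the rounded median does.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, $\delta\in(0,1/10)$, and $k\ge0$. Let $\alg$ be an order--invariant algorithm that solves the $(f,\eps/3)$--estimation problem obliviously with error $1/10$ in space $M(\eps/3,1/10)$. Then there is an algorithm for the $(f,\eps)$--estimation problem that fails with probability at most $\delta$ against any adversary with $k$ bits of persistent memory, and uses space
\[
M(\eps/3,1/10)\cdot O\left(2^k\cdot\frac{\log\alpha}{\eps}\cdot\log m+\log(1/\delta)\right).
\]
\end{theorem}

\begin{proof}
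Let $\gamma=1+\eps/3$ and $G=\{0,1,\gamma,\gamma^2,\ldots,\gamma^{\lceil\log_\gamma\alpha\rceil}\}$. For an odd number $r$ chosen below, $\Alg$ runs $r$ independent copies of $\alg$. It takes the median $z$ of their estimates and outputs the least $y\in G$ with $y\ge\min\{z,\alpha\}$. This algorithm is order invariant and has at most $|G|=O(\eps^{-1}\log\alpha)$ outputs.

Fix $v\in V$. If $z$ is $(\eps/3)$--correct, then $y$ is $\eps$--correct. Indeed, if $f(v)=0$ then $y=z=0$, and otherwise
\[
1\le f(v)\le\min\{z,\alpha\}\le y<\gamma z<\gamma^2f(v)\le(1+\eps)f(v).
\]
The $(\eps/3)$--correct values form an interval, so $z$ can be incorrect only if more than half of the copies are. There are at most $2^r$ such sets of copies, so this has probability at most $2^r10^{-r/2}\le(2/3)^r$.

By Lemma~\ref{lem:noise} with $\tau=2^{k+1}|G|$, $\Alg$ fails with probability at most $(2m)^{\tau+1}(2/3)^r$. This is at most $\delta$ for some odd $r=O(\tau\log m+\log(1/\delta))$. $\Alg$ stores only the $r$ copies of $\alg$, which gives the stated space bound.
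\end{proof}

The applications in \cite{BOS26}, to moment estimation and triangle counting, use only the statement of this theorem and so carry over unchanged.

\section{Discussion and Open Problems}

Lemma~\ref{lem:noise} uses the fact that each update is a fresh sample. It therefore does not recover the auxiliary result of \cite{BOS26} on interleaving $\tau$ \emph{arbitrary} streams, which Theorem~\ref{thm:main} does not need.

The factor $2^k$ enters our proof only through $\Pr[Z=0]$, and no other choice of noise does better in general. Suppose that $P_s$ is concentrated on $e_s$ for $s=1,\ldots,\tau$. Any $Z$ satisfying~\eqref{eq:absorb} then has $\Pr[Z=a]\ge(1-p)^{\|a\|_1}\Pr[Z=0]$ for every nonnegative integer vector $a$ supported on the first $\tau$ coordinates. Summing over $a$ gives $\Pr[Z=0]\le p^\tau$. So this argument alone cannot settle the following question from \cite{BOS26}.

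\begin{question}
For an arbitrary function $f$, can the factor $2^k$ in Theorem~\ref{thm:main} be replaced by a polynomial in $k$?
\end{question}

\begin{thebibliography}{GLWYZ26b}

\bibitem[BJWY22]{BJWY22}
O.~Ben-Eliezer, R.~Jayaram, D.~P. Woodruff, and E.~Yogev.
A framework for adversarially robust streaming algorithms.
\emph{Journal of the ACM}, 69(2), 2022.

\bibitem[BOS26]{BOS26}
O.~Ben-Eliezer, K.~Onak, and S.~Silwal.
Robust streaming against low-memory adversaries.
In \emph{ITCS}, LIPIcs 362, Article 16, 2026. arXiv:2511.01769.

\bibitem[GLWYZ26a]{GLWYZ26a}
E.~Gribelyuk, H.~Lin, D.~P. Woodruff, H.~Yu, and S.~Zhou.
Adversarial robustness on insertion-deletion streams.
In \emph{STOC}, 2026. arXiv:2602.20854.

\bibitem[GLWYZ26b]{GLWYZ26b}
E.~Gribelyuk, H.~Lin, D.~P. Woodruff, H.~Yu, and S.~Zhou.
Adversarial robustness for small frequency moments and a weak equivalence theorem for turnstile streams.
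arXiv:2607.06312, 2026.

\bibitem[GRS09]{GRS09}
A.~Ghosh, T.~Roughgarden, and M.~Sundararajan.
Universally utility-maximizing privacy mechanisms.
In \emph{STOC}, 2009.

\bibitem[HHSY22]{HHSY22}
N.~Haghtalab, Y.~Han, A.~Shetty, and K.~Yang.
Oracle-efficient online learning for beyond worst-case adversaries.
arXiv:2202.08549, 2022.

\bibitem[HKMMS22]{HKMMS22}
A.~Hassidim, H.~Kaplan, Y.~Mansour, Y.~Matias, and U.~Stemmer.
Adversarially robust streaming algorithms via differential privacy.
\emph{Journal of the ACM}, 69(6), 2022.

\bibitem[HW13]{HW13}
M.~Hardt and D.~P. Woodruff.
How robust are linear sketches to adaptive inputs?
In \emph{STOC}, 2013.

\bibitem[KV05]{KV05}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
\emph{Journal of Computer and System Sciences}, 71(3), 2005.

\bibitem[MT93]{MT93}
S.~P. Meyn and R.~L. Tweedie.
\emph{Markov Chains and Stochastic Stability}.
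Springer, 1993.

\bibitem[PPS12]{PPS12}
Y.~Peres, S.~Popov, and P.~Sousi.
Self-interacting random walks.
arXiv:1203.3459, 2012.

\bibitem[WZ26]{WZ26}
D.~P. Woodruff and S.~Zhou.
The adversarial robustness of sketching and streaming algorithms.
arXiv:2607.14432, 2026.

\end{thebibliography}

\end{document}
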